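\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Regularity threshold for INLS]{A short proof of the regularity threshold for the one-dimensional inhomogeneous nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Bai, Campos and Ning showed by a normal form method that the equation
$$i\pd_tu+\pd_x^2u=\pm|x|^{-b}|u|^{2k}u,\qquad 0<b<1,\quad k\in\mathbb Z_{>0},$$
is locally well-posed in $H^\alpha(\R)$ for $\alpha$ slightly below $5/2-b$, and has no $C^{2k+1}$ flow map at $\alpha=5/2-b$. We give a short proof of both statements. Well-posedness follows from Picard iteration in the algebra $C_tH^\alpha_x\cap L^\infty_xH^1_t$, for all $3/2\le\alpha<5/2-b$. At the endpoint, one integration in time shows that no solution exists unless the datum vanishes at $x=0$.
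\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{INLS}\tag{INLS}
\left\{
\begin{aligned}
&i\pd_tu+\pd_x^2u=\lambda|x|^{-b}|u|^{2k}u,\qquad x\in\R,\\
&u(0,x)=u_0(x),
\end{aligned}
\right.
\end{equation}
with $\lambda=\pm1$, $0<b<1$ and $k\in\mathbb Z_{>0}$. The question is how much Sobolev regularity a solution can keep in the presence of the singularity at $x=0$.

The $H^1$ theory goes back to Genoud and Stuart \cite{GS}. Fractional Sobolev spaces $H^\alpha$ were treated through Strichartz estimates by Guzm\'an \cite{Gu}, An and Kim \cite{AK}, Aloui and Tayachi \cite{AT}, and Campos, Correia and Farah \cite{CCF}. On the line, the last work covers $b+\alpha<1$.\footnote{An arXiv version of \cite{CCF} also asserts that there is no $C^{2k+1}$ flow for non-integer $b+\alpha\in(1,5/2)$. That assertion is incompatible with \cite{BCN}, where this range is described as previously open, and with Theorem \ref{thm-main}(1). We use no result of \cite{CCF}.} Bai, Campos and Ning \cite{BCN} recently identified the upper threshold
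\[
\alpha_*:=\frac52-b.
\]
They proved local well-posedness for $\alpha=\alpha_*-\varepsilon$ with $0<\varepsilon<(1-b)/2$, and showed that the flow map is not $C^{2k+1}$ at the origin of $H^{\alpha_*}$. Their proof builds on the work of Bai, Lian and Wu \cite{BLW1,BLW2} on rough linear potentials. It splits the nonlinearity into dyadic interactions, applies a normal form to the high-low part, and estimates the resulting terms with scalar and vector-valued Coifman--Meyer theorems. The endpoint is treated by a Fourier lower bound for the first Picard iterate.

We avoid this analysis by differentiating in time, an operation which commutes with the coefficient. Let $V$ be the singular part of $|x|^{-b}$, and let $w$ solve $\pd_tw=i\pd_x^2w+Vg$ with $w(0)=0$. Then $\pd_tw$ solves the same equation with datum $Vg(0)\in H^{\alpha-2}$ and forcing term $V\pd_tg$. If $\pd_tg\in L^\infty_xL^2_t$, this forcing term lies in $L^1_xL^2_t$. The linear estimates put $\pd_tw$ back in $L^\infty_xL^2_t$ and also in $C_tH^{\alpha-2}_x$, and the equation then puts $w$ in $C_tH^\alpha_x$. Thus $g\mapsto w$ is a bounded \emph{linear} operator on
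\[
X=C_tH^\alpha_x\cap L^\infty_xH^1_t .
\]
Since $X$ is an algebra, the nonlinearity needs no further study. The same idea, read backwards, settles the endpoint: the time integral of $i\pd_tu+\pd_x^2u$ is at most two derivatives rougher than $u$, whereas $|x|^{-b}\notin H^{\alpha_*-2}_{\rm loc}$.

\begin{thm}\label{thm-main}
Let $\lambda=\pm1$, $0<b<1$ and $k\in\mathbb Z_{>0}$.
\begin{enumerate}
\item Let $\frac32\le\alpha<\alpha_*$. Then \eqref{INLS} is locally well-posed in $H^\alpha(\R)$. More precisely, for each $R>0$ there is $T>0$ such that every $u_0$ with $\|u_0\|_{H^\alpha}<R$ has a unique solution $u\in C([0,T];H^\alpha)$, and $u_0\mapsto u$ is Lipschitz and $C^\infty$ on this ball.

\item Let $T>0$, and let $u_0\in H^{\alpha_*}(\R)$ satisfy $u_0(0)\ne0$. Then \eqref{INLS} has no solution in $C([0,T];H^{\alpha_*})$, and the first nonlinear Picard term
\begin{equation}\label{picard}
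\int_0^te^{i(t-\tau)\pd_x^2}\Big(|x|^{-b}\,|e^{i\tau\pd_x^2}u_0|^{2k}e^{i\tau\pd_x^2}u_0\Big)\dd\tau
\end{equation}
does not belong to $L^\infty((0,T);H^{\alpha_*})$. In particular, there is no data-to-solution map from $H^{\alpha_*}$ to $C([0,T];H^{\alpha_*})$ that is $C^{2k+1}$ at the origin.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{BCN}, whose range $2-b/2<\alpha<\alpha_*$ lies inside the one in (1). The only dispersive tools are the local smoothing estimate and the $|t|^{-1/2}$ decay of the free flow.

The ingredients are known. Estimating $\pd_tu$ in place of $\pd_x^2u$ is the device of Kato \cite{Ka} and Tsutsumi \cite{Ts} for $H^2$ solutions; see also \cite[Section 4.8]{Ca}. It was used together with normal forms for rough linear potentials in \cite{BLW2}. Sobolev regularity in time at a fixed point $x$ is familiar from point nonlinearities \cite{AdT}. Pairing $V\in L^1$ with local smoothing, and gaining smallness from the high-frequency tail of $V$, both appear in \cite{BCN}. The endpoint argument is an analogue of the jump condition for the delta potential, which excludes $H^{3/2}$ solutions that do not vanish at $x=0$ (see \cite{BLW1}). Our contribution is to observe that the algebra $X$ reduces part (1) to one linear estimate, and to give the direct proof of part (2).

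Section \ref{sec:prelim} collects the linear estimates and the facts about $|x|^{-b}$, and defines $X$. Theorem \ref{thm-main} is proved in Section \ref{sec:proof}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation}\ \par

$\bullet$ We put $W(x)=|x|^{-b}$, $G(u)=|u|^{2k}u$, $S(t)=e^{it\pd_x^2}$ and
\[
\D F(t)=\int_0^tS(t-\tau)F(\tau)\dd\tau .
\]

$\bullet$ We use $\widehat f(\xi)=\int e^{-ix\xi}f(x)\dd x$ and $\|f\|_{H^\sigma}=\|(1-\pd_x^2)^{\sigma/2}f\|_{L^2}$.

$\bullet$ Space-time norms are taken over $I\times\R$, where $I=[0,T]$ and $0<T\le1$. For example, $\|F\|_{L^p_xL^2_t}=\big\|\|F(\cdot,x)\|_{L^2(I)}\big\|_{L^p_x}$.

$\bullet$ Constants implied by $\lesssim$ depend only on $k$ and the Sobolev indices, never on $T$.

$\bullet$ Since $W\in L^1+L^\infty$, multiplication by $W$ maps $H^1$ boundedly into $L^1+L^2\subset H^{-1}$. A \emph{solution} of \eqref{INLS} is a function $u\in C([0,T];H^1)$ such that
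\[
u=S(t)u_0-i\lambda\D(WG(u)).
\]

\subsection{Useful lemmas}
Recall that $H^\alpha(\R)$ is an algebra contained in $L^\infty$ when $\alpha>1/2$, and that
\begin{align}
\|fh\|_{H^\sigma}&\lesssim\|f\|_{H^\sigma}\|h\|_{H^1},&&|\sigma|\le1,\label{prod1}\\
\|Uf\|_{H^\alpha}&\lesssim\|U\|_{W^{3,\infty}}\|f\|_{H^\alpha},&&0\le\alpha\le3.\label{prod2}
\end{align}
Both bounds follow from the Leibniz rule by duality and interpolation. The explicit kernel of $S(t)$ gives
\begin{equation}\label{disp}
\|\D F(t)\|_{L^\infty_x}\le\int_0^t(t-\tau)^{-1/2}\|F(\tau)\|_{L^1_x}\dd\tau.
\end{equation}
The next lemma is the local smoothing effect \cite{KPV}, with its usual proof.

\begin{lem}\label{lem:linear}
We have
\begin{align}
\|S(t)f\|_{L^\infty_xL^2_t}&\lesssim\|f\|_{H^{-1/2}},\label{L1}\\
\|\D F\|_{L^\infty_xL^2_t}&\lesssim\|F\|_{L^1_tH^{-1/2}_x},\label{L2}\\
\|\D F\|_{L^\infty_tH^{1/2}_x}+\|\D F\|_{L^\infty_xL^2_t}&\lesssim\|F\|_{L^1_xL^2_t}.\label{L3}
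\end{align}
Moreover, $\D F\in C(I;H^{1/2})$ when $F\in L^1_xL^2_t$.
\end{lem}

\begin{proof}
In \eqref{L1} we may assume that $f$ is a Schwartz function. The frequencies $|\xi|\le1$ contribute a function bounded pointwise by $C\|f\|_{H^{-1/2}}$. For the others, the substitution $\mu=\xi^2$ and Plancherel's theorem in $t$ give, for every $x$,
\[
\int_\R\Big|\int_1^\infty e^{\pm ix\xi-it\xi^2}\widehat f(\pm\xi)\dd\xi\Big|^2\dd t
=\pi\int_1^\infty|\widehat f(\pm\xi)|^2\frac{\dd\xi}{\xi}.
\]
This proves \eqref{L1}, and \eqref{L2} follows by Minkowski's inequality.

For a subinterval $J\subset I$, the dual form of \eqref{L1} reads
\[
\Big\|\int_JS(-\tau)F(\tau)\dd\tau\Big\|_{H^{1/2}}\lesssim\|\mathbf 1_JF\|_{L^1_xL^2_t}.
\]
Taking $J=[0,t]$ bounds the first term in \eqref{L3}. The right side tends to zero with $|J|$ by dominated convergence, which gives the continuity. For the second term, apply Young's inequality to \eqref{disp} and Minkowski's inequality at both ends:
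\[
\|\D F\|_{L^\infty_xL^2_t}\le\|\D F\|_{L^2_tL^\infty_x}\le2\|F\|_{L^2_tL^1_x}\le2\|F\|_{L^1_xL^2_t}.\qedhere
\]
\end{proof}

We shall use two formulas for the time derivative of $w=\D F$. The first is the equation itself, and the second is its differentiated form:
\begin{align}
\pd_tw&=i\pd_x^2w+F&&\text{if }F\in C(I;H^{-1}),\label{eqA}\\
\pd_tw&=S(t)F(0)+\D(\pd_tF)&&\text{if }F\in W^{1,1}(I;H^{-1}).\label{eqB}
\end{align}
To obtain \eqref{eqB}, differentiate $w(t)=\int_0^tS(\tau)F(t-\tau)\dd\tau$.

\subsection{The coefficient and the working space}

\begin{lem}\label{lem:W}
Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. Then $\chi W\in H^\sigma$ if and only if $\sigma<\frac12-b$. For every such $\sigma$ and every $\eta>0$, one can write
\begin{equation}\label{split}
W=V+U,\qquad\|V\|_{L^1}+\|V\|_{H^\sigma}\le\eta,\qquad U\in W^{3,\infty}.
\end{equation}
\end{lem}

\begin{proof}
Recall that $\widehat W(\xi)=c_b|\xi|^{b-1}$ with $c_b\ne0$. The function $(1-\chi)W$ is smooth and has an integrable derivative, so its Fourier transform is $O(|\xi|^{-1})$. Hence
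\[
\widehat{\chi W}(\xi)=c_b|\xi|^{b-1}+O(|\xi|^{-1}),\qquad|\xi|\ge1.
\]
Also, $\widehat{\chi W}$ is bounded because $\chi W\in L^1$. The first assertion follows.

For the second, let $\rho_\delta$ be a standard mollifier and put $V=\chi W-\rho_\delta*(\chi W)$. Then $V\to0$ in $L^1\cap H^\sigma$ as $\delta\to0$, while $U=(1-\chi)W+\rho_\delta*(\chi W)$ lies in $W^{3,\infty}$ for each $\delta>0$.
\end{proof}

Fix $\frac32\le\alpha<\alpha_*$. Let $X$ be the Banach space of all $g\in C(I;H^\alpha)$ whose distributional derivative $\pd_tg$ lies in $L^\infty_xL^2_t$, with norm
\[
\|g\|_X=\|g\|_{L^\infty_tH^\alpha_x}+\|\pd_tg\|_{L^\infty_xL^2_t}.
\]
If $g\in X$, then $g$ is continuous, $\|g\|_{L^\infty_{t,x}}\lesssim\|g\|_X$, and $g(\cdot,x)\in H^1(0,T)$ for almost every $x$. The product rule in $t$ and the algebra property of $H^\alpha$ therefore give
\begin{equation}\label{algebra}
\|gh\|_X\lesssim\|g\|_X\|h\|_X,\qquad\|\overline g\|_X=\|g\|_X.
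\end{equation}
Since $\pd_tS(t)u_0=iS(t)\pd_x^2u_0$ and $\alpha-2\ge-\frac12$, estimate \eqref{L1} yields
\begin{equation}\label{free}
\|S(t)u_0\|_X\le C_0\|u_0\|_{H^\alpha},
\end{equation}
with $C_0$ independent of $T$.

\section{Proof of Theorem \ref{thm-main}}\label{sec:proof}

We bound the linear operator $g\mapsto\D(Wg)$ on $X$, treating the two parts of \eqref{split} in turn.

\subsection{The regular part}

\begin{lem}\label{lem:U}
If $U\in W^{3,\infty}$ and $g\in X$, then $\D(Ug)\in X$ and
\[
\|\D(Ug)\|_X\lesssim T^{1/2}\|U\|_{W^{3,\infty}}\|g\|_X.
\]
\end{lem}

\begin{proof}
Put $F=Ug$ and $M=\|F\|_{L^\infty_tH^\alpha_x}$. By \eqref{prod2}, $F\in C(I;H^\alpha)$ and $M\lesssim\|U\|_{W^{3,\infty}}\|g\|_X$. Hence $\D F\in C(I;H^\alpha)$, with norm at most $TM$. By \eqref{eqA}, $\pd_t\D F=F+i\D(\pd_x^2F)$, so \eqref{L2} gives
\[
\|\pd_t\D F\|_{L^\infty_xL^2_t}\lesssim T^{1/2}\|F\|_{L^\infty_{t,x}}+T\|\pd_x^2F\|_{L^\infty_tH^{-1/2}_x}\lesssim T^{1/2}M.\qedhere
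\]
\end{proof}

\subsection{The singular part}

\begin{lem}\label{lem:V}
If $V\in L^1\cap H^{\alpha-2}$ and $g\in X$, then $\D(Vg)\in X$ and
\[
\|\D(Vg)\|_X\lesssim\big(\|V\|_{L^1}+\|V\|_{H^{\alpha-2}}\big)\|g\|_X.
\]
\end{lem}

\begin{proof}
Let $K$ denote the right side. Put $F=Vg$, $w=\D F$ and $\sigma=\alpha-2\in[-\frac12,\frac12)$. By \eqref{prod1} we have $F\in C(I;H^\sigma)$. Since $\pd_tF=V\pd_tg$, estimate \eqref{prod1} and H\"older's inequality give
\[
\|F\|_{L^\infty_tH^\sigma_x}+\|\pd_tF\|_{L^1_xL^2_t}\lesssim K.
\]
In particular $F\in W^{1,1}(I;L^1)\subset W^{1,1}(I;H^{-1})$, so \eqref{eqB} applies:
\[
\pd_tw=S(t)F(0)+\D(\pd_tF).
\]
Use \eqref{L1} and $\sigma\ge-\frac12$ for the first term, and \eqref{L3} and $\sigma\le\frac12$ for the second. We find that $\pd_tw\in C(I;H^\sigma)$ and
\[
\|\pd_tw\|_{L^\infty_tH^\sigma_x}+\|\pd_tw\|_{L^\infty_xL^2_t}\lesssim K.
\]
Finally, \eqref{eqA} and $w(0)=0$ give
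\[
(1-\pd_x^2)w(t)=\int_0^t\pd_\tau w(\tau)\dd\tau+i\pd_tw(t)-iF(t).
\]
Each term on the right lies in $C(I;H^\sigma)$ with norm $\lesssim K$. Thus $w\in C(I;H^\alpha)$ with norm $\lesssim K$.
\end{proof}

\subsection{The obstruction at the endpoint}

\begin{lem}\label{lem:end}
Suppose that $g\in C(I;H^1)$ and $w\in C(I;H^1)\cap L^1(I;H^{\alpha_*})$ satisfy $i\pd_tw+\pd_x^2w=Wg$. Then $g(t,0)=0$ for all $t\in I$.
\end{lem}

\begin{proof}
Fix $t\in I$ and set $h=\int_0^tg(\tau)\dd\tau\in H^1$. Integrating the equation over $[0,t]$, we get
\[
Wh=i\big(w(t)-w(0)\big)+\pd_x^2\int_0^tw(\tau)\dd\tau\in H^{\frac12-b}.
\]
Suppose that $h(0)\ne0$. Choose $\chi\in C_c^\infty$ equal to $1$ near $0$ and supported where $h\ne0$. Then $\chi/h\in H^1$, and \eqref{prod1} gives
\[
\chi W=(\chi/h)\,(Wh)\in H^{\frac12-b},
\]
contrary to Lemma \ref{lem:W}. Hence $\int_0^tg(\tau,0)\dd\tau=0$ for every $t\in I$. The lemma follows because $g(\cdot,0)$ is continuous.
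\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}[\bf Proof of well-posedness]
Let $\|u_0\|_{H^\alpha}<R$, and define
\[
\Psi(u)=S(t)u_0-i\lambda\D(WG(u))\qquad\text{on}\qquad B=\{u\in X:\|u\|_X\le2C_0R\}.
\]
Since $G(u)=u^{k+1}\overline u^{\,k}$, \eqref{algebra} gives $\|G(u)-G(v)\|_X\lesssim R^{2k}\|u-v\|_X$ for $u,v\in B$. Split $W$ as in \eqref{split} with $\sigma=\alpha-2<\frac12-b$. By Lemmas \ref{lem:U} and \ref{lem:V},
\[
\|\Psi(u)-\Psi(v)\|_X\le C_1R^{2k}\big(\eta+T^{1/2}\|U\|_{W^{3,\infty}}\big)\|u-v\|_X,
\]
where $C_1$ depends only on $\alpha$ and $k$. Choose $\eta$ so that $C_1R^{2k}\eta\le\frac14$; this fixes $U$. Then choose $T\le1$ so that $C_1R^{2k}T^{1/2}\|U\|_{W^{3,\infty}}\le\frac14$. Now $\Psi$ is $\frac12$-Lipschitz on $B$, and $\|\Psi(0)\|_X\le C_0R$ by \eqref{free}. So $\Psi$ is a contraction of $B$, and its fixed point is a solution in $C(I;H^\alpha)$.

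The fixed points corresponding to two data $u_0,v_0$ satisfy
\[
\|u-v\|_X\le2C_0\|u_0-v_0\|_{H^\alpha}.
\]
In particular, they lie in the interior of $B$. The map $(u_0,u)\mapsto\Psi(u)$ is a continuous polynomial between real Banach spaces, and its derivative in $u$ has norm at most $\frac12$ there. By the implicit function theorem, $u_0\mapsto u$ is $C^\infty$.

It remains to prove uniqueness without the auxiliary norm. Let $u,v\in C(I;H^1)$ be solutions with the same datum, and put $m(t)=\|u(t)-v(t)\|_{L^\infty}$. We have
\[
|G(u)-G(v)|\lesssim(|u|^{2k}+|v|^{2k})|u-v|.
\]
The integral $\int W(|u|^{2k}+|v|^{2k})\dd x$ is bounded on $I$, because $W\in L^1+L^\infty$ and $H^1\subset L^{2k}\cap L^\infty$. Thus \eqref{disp} gives, for some constant $A$,
\[
m(t)\le A\int_0^t(t-\tau)^{-1/2}m(\tau)\dd\tau.
\]
If $2A\delta^{1/2}<1$, this forces $m=0$ on $[0,\delta]$, then on $[\delta,2\delta]$, and so on throughout $I$.
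\end{proof}

\begin{proof}[\bf Proof of ill-posedness]
We may assume that $T\le1$. If $u\in C(I;H^{\alpha_*})$ solves \eqref{INLS}, apply Lemma \ref{lem:end} with $w=u$ and $g=\lambda G(u)$. It gives $G(u_0(0))=0$, that is, $u_0(0)=0$.

Next put $g=G(S(t)u_0)$ and $w=-i\D(Wg)$, so that $iw$ is the Picard term \eqref{picard}. By \eqref{algebra}, \eqref{free} and Lemmas \ref{lem:W}, \ref{lem:U} and \ref{lem:V}, all with $\alpha=\frac32$, both $g$ and $w$ lie in $C(I;H^{3/2})$. By \eqref{eqA}, $i\pd_tw+\pd_x^2w=Wg$. If $u_0(0)\ne0$, then $g(0,0)\ne0$, so Lemma \ref{lem:end} shows that $w\notin L^1(I;H^{\alpha_*})$. Hence $w\notin L^\infty(I;H^{\alpha_*})$.

Finally, the data $\delta e^{-x^2}$, $\delta>0$, tend to zero in $H^{\alpha_*}$ as $\delta\to0$, and none of them has a solution in $C(I;H^{\alpha_*})$. A data-to-solution map into $C(I;H^{\alpha_*})$ therefore cannot be defined on any neighborhood of the origin, and so cannot be $C^{2k+1}$ there.
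\end{proof}

\begin{thebibliography}{99}

\bibitem{AdT} R. Adami and A. Teta, \emph{A class of nonlinear Schr\"odinger equations with concentrated nonlinearity}, J. Funct. Anal. \textbf{180} (2001), 148--175.

\bibitem{AT} L. Aloui and S. Tayachi, \emph{Local well-posedness for the inhomogeneous nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. \textbf{41} (2021), 5409--5437.

\bibitem{AK} J. An and J. Kim, \emph{Local well-posedness for the inhomogeneous nonlinear Schr\"odinger equation in $H^s(\R^n)$}, Nonlinear Anal. Real World Appl. \textbf{59} (2021), 103268.

\bibitem{BCN} R. Bai, L. Campos and C. Ning, \emph{Regularization for the inhomogeneous nonlinear Schr\"odinger equation in one dimension}, arXiv:2611.28561.

\bibitem{BLW1} R. Bai, Y. Lian and Y. Wu, \emph{Regularization for the Schr\"odinger equation with rough potential: one-dimensional case}, arXiv:2510.25540.

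\bibitem{BLW2} R. Bai, Y. Lian and Y. Wu, \emph{Regularization for the Schr\"odinger equation with rough potential: high-dimensional case}, arXiv:2510.25555.

\bibitem{CCF} L. Campos, S. Correia and L. G. Farah, \emph{Sharp well-posedness and ill-posedness results for the inhomogeneous NLS equation}, arXiv:2210.07060.

\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{GS} F. Genoud and C. A. Stuart, \emph{Schr\"odinger equations with a spatially decaying nonlinearity: existence and stability of standing waves}, Discrete Contin. Dyn. Syst. \textbf{21} (2008), 137--186.

\bibitem{Gu} C. M. Guzm\'an, \emph{On well posedness for the inhomogeneous nonlinear Schr\"odinger equation}, Nonlinear Anal. Real World Appl. \textbf{37} (2017), 249--286.

\bibitem{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

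\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{Ts} Y. Tsutsumi, \emph{Global strong solutions for nonlinear Schr\"odinger equations}, Nonlinear Anal. \textbf{11} (1987), 1143--1154.

\end{thebibliography}

\end{document}
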